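\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ESCAD}{\textsc{ESCAD}}
\newcommand{\FPT}{\textsf{FPT}}
\newcommand{\imb}{\operatorname{imb}}
\newcommand{\hj}{\operatorname{hj}}
\newcommand{\conn}{\mathsf{conn}}
\newcommand{\LL}{\mathcal L}

\title{On the Tractability Frontier of\\ Eulerian Strong Component Arc Deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
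Eulerian Strong Component Arc Deletion (\ESCAD) asks for at most $k$ arcs of a digraph whose removal leaves only Eulerian strong components. Blažej, Jana, Ramanujan and Strulo proved that the problem is W[1]-hard parameterized by $k$. They asked on which graph classes it is fixed-parameter tractable (\FPT), and whether it is \FPT{} parameterized by the feedback arc set number.

We show that \ESCAD{} is \FPT{} on every class that excludes a topological minor, including planar digraphs and digraphs of bounded degree. Under a standard effectiveness condition, it is W[1]-hard on every other subgraph-closed class. The same algorithm is \FPT{} parameterized by the feedback arc set number alone. It also applies when the components may have bounded imbalance and must satisfy a sentence of separator logic. Our main tool is a meta-theorem that finds nested cuts in an arbitrary digraph subject to logical constraints on its bidirected subgraphs.
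\end{abstract}

\section{Introduction}

An instance of Eulerian Strong Component Arc Deletion (\ESCAD) consists of a digraph $G$ and an integer $k$. The task is to remove at most $k$ arcs so that every strong component of the remaining digraph is Eulerian. Cechlárová and Schlotter~\cite{CS} met this problem in their study of housing markets with duplicate houses, and asked for its parameterized complexity.

\ESCAD{} resembles Directed Feedback Arc Set (DFAS), which is \FPT~\cite{Chen}. However, its target property is not preserved by deleting arcs. A single deletion can split a component into many pieces and unbalance vertices far away from the deleted arc.

Crowston et al.~\cite{Crowston} gave an \FPT{} algorithm for tournaments. Blažej, Jana, Ramanujan and Strulo~\cite{BJRS} then proved that the general problem is W[1]-hard parameterized by $k$, and \FPT{} parameterized by $k$ plus treewidth. They asked which other graph classes admit an \FPT{} algorithm. They also asked whether a larger parameter, such as the size of a minimum feedback arc set, makes the problem tractable. To our knowledge, even planar digraphs and digraphs of bounded degree were open.

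\smallskip\noindent\textbf{Our contributions.}
We address both questions with one algorithm. The \emph{cycle-degree} of a vertex is the maximum number of arc-disjoint cycles through it. Let $\eta(G)$ be the largest $t$ such that the undirected graph underlying $G$ contains a subdivision of $K_t$ whose branch vertices all have cycle-degree at least $t$ in $G$. If $G$ is acyclic, then $\eta(G)=0$.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that solves \ESCAD{} in time $f(k,\eta(G))\cdot n^{O(1)}$, where $f$ is computable and $n$ is the input length.
\end{theorem}

The parameter $\eta$ is bounded on planar digraphs, on digraphs of bounded degree or treewidth, and on every class excluding a topological minor. For subgraph-closed classes, this is where tractability ends. Following~\cite{PSSTV}, say that such a class \emph{efficiently encodes topological minors} if, given any graph, one can compute in polynomial time a subdivision of it that belongs to the class. A subgraph-closed class that excludes no topological minor always contains such a subdivision, so the condition only asks that one can be found.

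\begin{theorem}\label{thm:dichotomy}
Let $\mathcal C$ be a subgraph-closed class of graphs. Consider \ESCAD{} parameterized by $k$ on the digraphs whose underlying graph is in $\mathcal C$. The problem is \FPT{} if $\mathcal C$ excludes a topological minor, and W[1]-hard if $\mathcal C$ efficiently encodes topological minors.
\end{theorem}

Theorem~\ref{thm:main} also covers digraphs whose underlying graphs are arbitrarily dense.

\begin{corollary}\label{cor:fas}
\ESCAD{} is \FPT{} parameterized by the size of a minimum feedback arc set. It is also \FPT{} parameterized by $k$ plus the maximum out-degree.
\end{corollary}

We prove Theorem~\ref{thm:main} in a more general form. The \emph{imbalance} of a digraph is $\sum_v\max\{\deg^+(v)-\deg^-(v),0\}$. \emph{Separator logic} is first-order logic with a predicate for undirected connectivity after finitely many deletions (see Section~\ref{sec:prelim}). For an integer $c$ and a sentence $\psi$ of this logic, a \emph{$(c,\psi)$-solution} is an arc set $S$ such that every strong component of $G-S$ has imbalance at most $c$ and satisfies $\psi$. Thus \ESCAD{} is the case $(0,\mathsf{true})$.

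\begin{theorem}\label{thm:general}
Given $G$, $k$, $c$ and $\psi$, one can find a $(c,\psi)$-solution of size at most $k$, or decide that there is none, in time $f(k,c,|\psi|,\eta(G))\cdot n^{O(1)}$ for a computable function $f$.
\end{theorem}

This has consequences with no restriction on the input.

\begin{corollary}\label{cor:degree}
Deleting at most $k$ arcs so that every strong component is Eulerian and has maximum out-degree at most $d$ is \FPT{} parameterized by $k+d$ on all digraphs.
\end{corollary}

The case $d=0$ is DFAS, and the case $d=1$ is due to Göke, Marx and Mnich~\cite{GMM}.

Our main tool is a meta-theorem for directed cuts, Theorem~\ref{thm:nested}. Here is its simplest case. Let $D$ be any digraph and let $W$ be a subgraph such that the reverse of each arc of $W$ is present in $D$. Suppose that $W$ excludes a topological minor, and let $\varphi(x_1,\dots,x_k)$ be a formula of separator logic. Then one can decide in \FPT{} time whether some arcs that satisfy $\varphi$ in $W$ form an $s$-$t$ cut of $D$. The full statement allows a chain of nested cuts and several such subgraphs.

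\medskip\noindent\textbf{Related Work.}
Cygan et al.~\cite{Cygan} gave an \FPT{} algorithm for making the whole digraph Eulerian. The vertex-deletion version of \ESCAD{} is W[1]-hard~\cite{GMM}. Two recent papers prove logical meta-theorems for directed cuts. Galby, Sharma and van der Steenhoven~\cite{GSS} obtain treewidth reduction and a reduction to unbreakable instances. Blažej et al.~\cite{BJORS} bound the number of important cuts under hereditary constraints. Both use a richer logic than ours, but they require the whole input to be Eulerian or of bounded imbalance.

We use directed flow-augmentation~\cite{KKPW} and model checking on topological-minor-free graphs~\cite{PSSTV,SSSTV} as black boxes. Flow-augmentation was first combined with model checking, in a different way, by Hatzel et al.~\cite{Hatzel}. We also borrow iterative compression~\cite{RSV}, the encoding of an ordered partition by copies of the digraph~\cite{KMPSW}, and the decomposition of a graph along chains of minimum cuts~\cite{MOR}. Claim~\ref{cl:closed} adapts the idea behind the pairwise linked bundles of~\cite{KKPW}.

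\section{Preliminaries}\label{sec:prelim}

Digraphs may have parallel arcs but have no loops. Their vertices and arcs may carry colors. Paths and cycles are directed and simple, and an arc is \emph{active} if it lies on a cycle. We identify an arc set with the spanning subgraph it defines, and a component with both its vertex set and its induced subgraph. The arcs of $H$ that leave and enter $X$ form the sets $\delta^+_H(X)$ and $\delta^-_H(X)$, whose union is $\delta_H(X)$. We write $\hj(H)$ for the largest $t$ such that the underlying graph of $H$ contains a subdivision of $K_t$.

Let $\imb_H(v)=\deg^+_H(v)-\deg^-_H(v)$, and let $\imb(H)$ be the imbalance of $H$. Adding or deleting an arc changes $\imb(H)$ by at most one.

\begin{observation}\label{obs:imb}
Let $H$ be a digraph.
\begin{enumerate}
\item If $\imb(H)\le c$, then $E(H)$ splits into cycles and at most $c$ paths, and $|\delta^+_H(X)|$ and $|\delta^-_H(X)|$ differ by at most $c$ for every $X$. Each strong component has imbalance at most $c$, at most $c$ entering arcs and at most $c$ leaving arcs.
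\item If each strong component of $H$ has imbalance at most $c$ and $U$ is the set of active arcs, then $|\delta_U(X)|\le(c+2)|\delta^+_U(X)|$ for every $X$.
\end{enumerate}
\end{observation}
\begin{proof}
The first item follows by flow decomposition. Indeed, a cycle lies inside a strong component or avoids it, and a path meets it in a subpath. For the second item, apply the first to each strong component split by $X$. Every such component has an arc leaving $X$.
\end{proof}

\noindent\textbf{Guessing.}
Within each statement, \emph{bounded} means at most a computable function of its parameters. We can \emph{guess} an object if we can compute in \FPT{} time a list that contains it and has at most $f\cdot(\log n)^f$ entries, with $f$ bounded. Boundedly many guesses can be made in succession in \FPT{} time, since $(\log n)^f\le f'\cdot n$ for a bounded $f'$. Our algorithms verify their output, so we argue correctness only for the right guesses. By color coding~\cite{NSS}, we can guess a map from a set of size $n$ to a set of bounded size that takes desired values on boundedly many unknown elements.

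\medskip\noindent\textbf{Networks.}
A \emph{network} is a digraph $D$ with a source $s$ and a sink $t$. Some arcs are \emph{hard} and have infinite capacity, and the others have capacity one. The capacity $d(X)$ of $\delta^+(X)$ is submodular. A \emph{cut} is a set of non-hard arcs that meets every $s$-$t$ path. Its \emph{source side} is the set reachable from $s$ after its deletion.

A \emph{minimum set} is a set that contains $s$, avoids $t$, and minimizes $d$ subject to this. Minimum sets are closed under union and intersection. They are the sets containing $s$ and avoiding $t$ that no residual arc of a maximum flow leaves. A maximum flow uses every arc leaving a minimum set. Each of its paths leaves the set once and never returns.

\begin{proposition}[Deterministic flow-augmentation~\cite{KKPW}]\label{prop:flow}
Let $Y$ be the source side of a cut of size at most $q$ in $D$, and let $Z=\delta^+(Y)$. Given $D$ and the parameter $q$, we can guess a set $A$ of new hard arcs and a maximum flow of $D+A$ such that:
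\begin{itemize}
\item no arc of $A$ leaves $Y$;
\item the arcs of $Z$ whose heads reach $t$ in $(D+A)-Z$ form a minimum cut of $D+A$;
\item each flow path contains exactly one arc of $Z$.
\end{itemize}
In particular, if $Z$ is an inclusion-wise minimal cut, then $Y$ is a minimum set of $D+A$.
\end{proposition}

\noindent\textbf{Separator logic.}
This logic was introduced in~\cite{Boj,SSV}. In the version we use, variables range over vertices and arcs. Atomic formulas express equality, colors, and being the head or tail of an arc. There are also atoms $\conn(x,y,z_1,\dots,z_r)$, which state that the vertices $x$ and $y$ lie in one weak component after the arcs $z_1,\dots,z_r$ are deleted.

\begin{proposition}[\cite{SSSTV}; see also \cite{PSSTV}]\label{prop:mc}
Given a colored digraph $H$ and a formula $\varphi(\bar x)$ of separator logic, one can find a satisfying tuple, or decide that there is none, in time $f(|\varphi|,\hj(H))\cdot n^{O(1)}$ for a computable function $f$.
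\end{proposition}

The result in~\cite{SSSTV} concerns a stronger logic on vertex-colored undirected graphs, and its algorithm does not need to know $\hj(H)$. To obtain the form above, replace each arc by a path with two colored internal vertices.

Consider a colored digraph with a tuple of vertices, called \emph{constants}. Its \emph{$\rho$-type} records which sentences of quantifier rank at most $\rho$ it satisfies. When $\rho$ and the numbers of constants and colors are bounded, there are boundedly many types, and Proposition~\ref{prop:mc} computes them.

\begin{observation}\label{obs:types}
For each of the following operations, the $\rho$-type of the result can be computed from the $\rho$-types of the arguments: disjoint union; adding a colored arc between two constants; forgetting, duplicating or reordering constants.
\end{observation}
\begin{proof}
This is the usual Feferman--Vaught induction on $\rho$, so only the $\conn$ atoms need comment. In a disjoint union, such an atom holds exactly when $x$ and $y$ lie in one summand and the atom holds there. Suppose next that an arc $e$ is added between constants. A quantifier ranges over the old elements and $e$. An atom holds if it held before, or if $e$ is not among the deleted arcs and $x$ and $y$ were connected to its two ends.
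\end{proof}

Directed reachability is not available in the logic, but it becomes definable when imbalances are small.

\begin{lemma}\label{lem:define}
Given $\gamma$, $c$ and $\psi$, one can compute a sentence with the following property. Let the colors of $H$ record $\imb_H(v)$ whenever $|\imb_H(v)|\le\gamma$, and mark all other vertices. Then the sentence holds in $H$ if and only if every weak component has imbalance at most $\gamma$, and every strong component has imbalance at most $c$ and satisfies $\psi$.
\end{lemma}
\begin{proof}
The condition on weak components is expressed using the colors and $\conn$. Assume that it holds. We claim that $v$ does not reach $u$ if and only if some set $X$ contains $u$, avoids $v$, has no entering arc and has at most $\gamma$ leaving arcs. Such a set clearly prevents $v$ from reaching $u$. Conversely, take the set of vertices that reach $u$ and apply Observation~\ref{obs:imb}.

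Such a set exists exactly when we can delete at most $\gamma$ arcs so that no weak component meets both $\{u\}\cup\{\text{their tails}\}$ and $\{v\}\cup\{\text{their heads}\}$. Hence reachability is definable, and so are the strong components. At most $2\gamma$ arcs enter or leave a strong component. After quantifying over these arcs, we can evaluate $\conn$ and vertex imbalances inside the component. This lets us express both remaining conditions.
\end{proof}

\section{Our Results for Cuts with Logical Constraints}

A \emph{labeling} of a set $V$ is a map $\ell\colon V\to[p]$. It describes the nested sets $X_i(\ell)=\{v:\ell(v)\le i\}$ for $0\le i\le p$. An \emph{implication} is a condition of the form $u\in X_i(\ell)\Rightarrow v\in X_j(\ell)$. Taking $i=p$ or $j=0$ gives upper and lower bounds on labels.

A \emph{lattice} is a set of labelings closed under pointwise minimum and maximum. The solutions of a set of implications form a lattice. Conversely, by Birkhoff's representation theorem, a lattice is the solution set of the implications valid in it. We represent lattices by implications. Finding a member and listing all valid implications are then reachability problems, solvable in polynomial time.

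\begin{definition}
A \emph{cut system} consists of a lattice $\LL$ of labelings $V\to[p]$ and colored digraphs $\Gamma_1,\dots,\Gamma_{p-1}$ on $V$. The arcs of $Z_i(\ell)=\delta^+_{\Gamma_i}(X_i(\ell))$ are \emph{cut at threshold $i$}, and $Z(\ell)$ is the disjoint union of these sets. A labeling $\ell\in\LL$ is \emph{minimal} if no $\ell'\in\LL$ has $Z(\ell')\subsetneq Z(\ell)$.

A \emph{test} $(W,I,\varphi)$ consists of a colored digraph $W$ on $V$, a set $I\subseteq[p-1]$ and a sentence $\varphi$. We require that for each arc $(u,v)$ of $W$ and each $i\in I$, the digraph $\Gamma_i$ has arcs $(u,v)$ and $(v,u)$. Add to $W$ a new copy of each arc of $Z_i(\ell)$ for $i\in I$, carrying its own colors and the color $i$. The labeling $\ell$ \emph{passes} the test if the resulting digraph satisfies $\varphi$.
\end{definition}

\begin{theorem}\label{thm:nested}
Suppose we are given a cut system, a list of tests and an integer $q$, and that some minimal labeling $\ell$ with $|Z(\ell)|\le q$ passes all the tests. Then we can find a labeling $\ell'\in\LL$ with $|Z(\ell')|\le q$ that passes all the tests. The running time is \FPT{} parameterized by $p$, $q$, the total length of the sentences, and the maximum of $\hj(W)$ over the tests.
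\end{theorem}

The case described in the introduction has $p=2$ and $\Gamma_1=D$, with $\ell(s)=1$ and $\ell(t)=2$. The test says that the cut arcs belong to $W$ and are contained in a tuple satisfying $\varphi$.

\subsection{Reduction to Lattices with Tracks}

A lattice \emph{has tracks} if there are disjoint sequences of arcs, indexed by $a\in[\lambda]$, such that track $a$ lies in a single digraph $\Gamma_{i(a)}$ and the following hold for each $\ell$ in the lattice.
\begin{itemize}
\item The set $Z(\ell)$ consists of one arc $e_a(\ell)$ from each track.
\item The arcs before $e_a(\ell)$ on track $a$ have both ends in $X_{i(a)}(\ell)$. The arcs after it have both ends outside this set.
\end{itemize}
Consequently, the minimum of two labelings selects the later of their two arcs on each track, and the maximum selects the earlier one.

We can \emph{forbid} an arc $(u,v)$ of $\Gamma_i$ from being cut by adding the implication $u\in X_i\Rightarrow v\in X_i$. Fix a target labeling $\ell^*$, and consider a function of $e_a(\ell)$ that is computable in \FPT{} time and has boundedly many values. To \emph{fix} this function means to guess its value on $e_a(\ell^*)$ and forbid all arcs of the track with other values. The result is a sublattice that contains $\ell^*$.

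\begin{lemma}\label{lem:tracks}
If $\ell$ is minimal and $|Z(\ell)|\le q$, then we can guess a sublattice of $\LL$ with at most $q$ tracks that contains a labeling $\ell^*$ with $Z(\ell^*)=Z(\ell)$.
\end{lemma}
\begin{proof}
Build a network on $V\times\{0,\dots,p\}$, identifying all pairs $(v,p)$ with $s$ and all pairs $(v,0)$ with $t$. Add a hard arc from $(v,i)$ to $(v,i+1)$ for all $v$ and $i<p$, and a hard arc for each implication of $\LL$. Place a copy of $\Gamma_i$ on $V\times\{i\}$.

The sets of finite capacity that contain $s$ and avoid $t$ correspond to the labelings in $\LL$. Under this correspondence $Z(\ell)$ is a minimal cut. Let $\ell^*$ correspond to its source side, and apply Proposition~\ref{prop:flow}. The minimum sets of the augmented network form a sublattice containing $\ell^*$, and the residual arcs are its implications.

For each flow path $a$, guess the threshold $i(a)$ at which $\ell^*$ cuts it, and forbid its arcs at all other thresholds. Its arcs at threshold $i(a)$ form track $a$.
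\end{proof}

\subsection{Making a Test Constant on a Lattice}

The next lemma is the core of Theorem~\ref{thm:nested}. We decompose $W$ into connected parts, using logarithmically many levels. A formula can relate different cut arcs only through the parts they share, and we show that sharing a part is a lattice constraint.

\begin{lemma}\label{lem:constant}
Let $\LL$ have at most $q$ tracks, let $\ell^*\in\LL$, and let $(W,I,\varphi)$ be a test that $\ell^*$ passes. We can guess a sublattice that contains $\ell^*$ and all of whose members pass the test.
\end{lemma}
\begin{proof}
We consider only tracks $a$ with $i(a)\in I$. The \emph{marks} of $\ell$ are the tails and heads of the arcs $e_a(\ell)$. We view them as a tuple of length at most $2q$, and name a mark by its position in the tuple. Fix the colors of each $e_a(\ell)$, keeping only colors that occur in $\varphi$. Let $\rho$ be the quantifier rank of $\varphi$; all types below are $\rho$-types. By Observation~\ref{obs:types}, it suffices to make the type of $W$, with the marks as constants, the same for all labelings.

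\medskip\noindent\textbf{Parts and ports.}
For $i\in I$, the family $\{X_i(\ell):\ell\in\LL\}$ is closed under union and intersection. Compute a maximal chain in it. Let $\tau_i(v)$ be the number of chain members that avoid $v$. At most $q$ arcs of $W$ cross any chain member, because each such arc gives an arc of $\Gamma_i$ that leaves it.

For $0\le d\le d_{\max}:=\lceil\log_2(|V|+2)\rceil$, a \emph{cell of level $d$} is a maximal set of vertices that agree on $\lfloor\tau_i/2^d\rfloor$ for all $i\in I$. A \emph{part of level $d$} is a weak component of the subgraph of $W$ induced by such a cell. The parts of level $d_{\max}$ are the weak components of $W$.

A cell is an intersection of at most $2p$ chain members and complements of chain members. So at most $2pq$ arcs of $W$ cross it, and the same holds for a part. A cell of level $d+1$ splits into at most $2^p$ cells of level $d$. Hence a part of level $d+1$ consists of boundedly many parts of level $d$, its \emph{children}, joined by boundedly many arcs.

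The \emph{ports} of a part of positive level are its vertices incident with an arc of $W$ that crosses it. The ports of a part of level $0$ are its vertices that are a mark of some $\ell\in\LL$. These include the vertices incident with crossing arcs of $W$.

There are boundedly many ports at level $0$ as well. To see this, let $e_a(\ell)=(u,v)$ and $i=i(a)$. By the definition of tracks, no set $X_i(\ell')$ contains $v$ and avoids $u$. Since $X_i(\ell)$ separates $u$ from $v$ and the chain is maximal, some chain member separates them too. Thus $\tau_i(u)<\tau_i(v)$. The arc therefore leaves both the first chain member containing $u$ and the last one avoiding $v$. So a cell of level $0$ contains at most $2pq$ ports.

Order the ports and the children of each part arbitrarily.

\medskip\noindent\textbf{Fixing which marks share a part.}
Let $\Pi_d$ be the partition of the marks of $\ell^*$ according to their parts of level $d$. Guess all these partitions by guessing, for each pair of marks, the first level at which they share a part, if any. There are at most $(d_{\max}+2)^{4q^2}$ options. The \emph{critical} levels are $0$, $d_{\max}$, and the levels $d$ and $d+1$ for which $\Pi_d\ne\Pi_{d+1}$. Their number is bounded.

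Consider a critical level $d$. By color coding, assign a class of $\Pi_d$ to every part of level $d$, so that each part containing marks of $\ell^*$ is assigned the class of those marks. Forbid arcs so that every mark lies in a part assigned to its own class.

\begin{claim}\label{cl:closed}
For each $C\in\Pi_d$, the remaining labelings in which all marks of $C$ lie in one part of level $d$ form a lattice.
\end{claim}
\begin{proof}
Let $\ell$ and $\ell'$ place the marks of $C$ in the parts $P$ and $P'$. If $P=P'$, then their minimum and maximum also place these marks in $P$.

Suppose that $P\ne P'$. The part $P'$ is assigned to $C$, so it contains no mark of $\ell$ at all. It is weakly connected in $W$, and the arcs of $W$ are present in both directions in $\Gamma_i$. So $P'$ lies entirely inside or entirely outside $X_i(\ell)$, for each $i\in I$. The same holds for $P$ and $X_i(\ell')$.

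If track $a$ carries a mark of $C$, then $e_a(\ell)\ne e_a(\ell')$. Suppose that $a$ and $b$ are such tracks, that $e_a(\ell')$ precedes $e_a(\ell)$, and that $e_b(\ell')$ follows $e_b(\ell)$. Then $P'$ lies inside $X_{i(a)}(\ell)$ and outside $X_{i(b)}(\ell)$, so $i(b)<i(a)$. Also, $P$ lies outside $X_{i(a)}(\ell')$ and inside $X_{i(b)}(\ell')$, so $i(a)<i(b)$. This is a contradiction.

Hence $\ell$ and $\ell'$ are ordered in the same way on all tracks carrying marks of $C$. Their minimum takes all these marks from one of the two labelings, and so does their maximum.
\end{proof}

The lattice in the claim is the union, over all parts $P$, of the lattices that confine the marks of $C$ to $P$. We compute it by listing the implications valid in all of them. Impose these restrictions for every critical level $d$ and every $C\in\Pi_d$. Each remaining labeling now induces $\Pi_d$ at every critical level $d$.

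\medskip\noindent\textbf{Fixing the types.}
Let $d$ be critical, let $C\in\Pi_d$, and let $P$ be the part of level $d$ containing the marks of $C$. Let $\theta_{d,C}(\ell)$ be the type of $W[P]$, with the ports of $P$ and the marks of $C$ as constants. We make these types independent of $\ell$, by induction on $d$. Note that any one mark of $C$ determines $P$.

At level $0$, fix the type of $W[P]$ with its ports, and fix the position of each mark among the ports.

Now let $d<d'$ be consecutive critical levels, and let $P'$ be the part of level $d'$ containing the marks of a class $C\in\Pi_{d'}$. There are two cases.
\begin{itemize}
\item Suppose that $\Pi_d=\Pi_{d'}$, and let $P\subseteq P'$ be the part of level $d$ containing the marks of $C$. The digraph $W[P']$ arises from $W[P]$ and the unmarked digraph $W[P'\setminus P]$ by adding boundedly many arcs at ports of $P$. By Observation~\ref{obs:types}, we can compute $\theta_{d',C}$ from $P$ and the constant $\theta_{d,C}$. So $\theta_{d',C}$ is a function of one mark, and we fix it.
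\item Otherwise $d'=d+1$. Fix the types of the children of $P'$ with their ports, the colored arcs between these ports, and the positions of the ports of $P'$ among them. For each mark of $C$, also fix the index of the child containing it. Each of these is a function of one mark. Together with the constants $\theta_{d,C'}$ for $C'\subseteq C$, they determine $\theta_{d',C}$.
\end{itemize}

Finally, $W$ is the disjoint union of its weak components. The types of the marked components are now constant. The multiset of types of the unmarked components is constant too, because it is obtained from the multiset for all components by removing the types of the marked ones. So the type of $W$ with its marks is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nested}]
Apply Lemma~\ref{lem:tracks}. The outcome of a test depends only on $Z(\ell)$, so $\ell^*$ passes every test. Apply Lemma~\ref{lem:constant} to each test in turn, and output any member of the final lattice.
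\end{proof}

\section{Our Results for \ESCAD}

We begin with the short hardness proof and then develop the algorithm.

\subsection{W[1]-hardness of ESCAD without an Excluded Topological Minor}\label{sec:hard}

Subdividing an arc does not change the answer to \ESCAD. The two halves lie on the same cycles, and deleting either half has the effect of deleting the original arc.

Let $\mathcal C$ efficiently encode topological minors. Given any instance, first subdivide every arc once, so that no two arcs join the same pair of vertices. Then subdivide further until the underlying graph is in $\mathcal C$. This takes polynomial time and preserves $k$. Since \ESCAD{} is W[1]-hard~\cite[Theorem~1.1]{BJRS}, the hardness part of Theorem~\ref{thm:dichotomy} follows.

\subsection{Reduction to a Compression Problem}

\begin{lemma}\label{lem:compress}
Let $\kappa\ge\max\{k,c\}$, and suppose we are given a $(\kappa,\mathsf{true})$-solution $S_0$ of size at most $\kappa$. Then we can find a $(c,\psi)$-solution of size at most $k$, if one exists, in time $f(\kappa,|\psi|,\eta(G))\cdot n^{O(1)}$.
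\end{lemma}

Iterative compression does not apply to \ESCAD{} directly, because subgraphs of yes-instances need not be yes-instances. We avoid this by inserting the arcs in a suitable order and allowing a little imbalance.

\begin{proof}[Proof of Theorem~\ref{thm:general}, assuming Lemma~\ref{lem:compress}]
Let $\kappa=c+k+1$. Remove arc-disjoint cycles from $G$ until an acyclic digraph $G_0$ remains. Put the cycles back one after another, inserting the arcs of each cycle in their cyclic order. This gives digraphs $G_0,G_1,\dots,G_r=G$. Each set $E(G)\setminus E(G_j)$ consists of cycles and at most one path, all arc-disjoint.

We claim that if $S$ is a $(c,\psi)$-solution for $G$ with $|S|\le k$, then $S\cap E(G_j)$ is a $(\kappa,\mathsf{true})$-solution for $G_j$. The set $J=E(G)\setminus(E(G_j)\cup S)$ has imbalance at most $k+1$, so it splits into cycles and at most $k+1$ paths of $G-S$. Let $K$ be a strong component of $G-S$. Each of these cycles lies inside $K$ or avoids it, and each path meets $K$ in a subpath. Hence $\imb(J[K])\le k+1$, and $(G_j-S)[K]$ has imbalance at most $\kappa$. By Observation~\ref{obs:imb}, so do its strong components. This proves the claim.

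Starting from the empty solution for $G_0$, compute a $(\kappa,\mathsf{true})$-solution of size at most $k$ for each $G_j$. To do so, apply Lemma~\ref{lem:compress} with $S_0$ equal to the previous solution plus the new arc. Note that $\eta(G_j)\le\eta(G)$. If a step fails, then by the claim we may reject. Otherwise, one further application of the lemma solves the original problem.
\end{proof}

It remains to prove Lemma~\ref{lem:compress}. Fix a $(c,\psi)$-solution $S$ with $|S|\le k$. We guess $S\cap S_0$, delete it from $G$ and from $S_0$, and reduce $k$ accordingly. So we may assume that $S\cap S_0=\emptyset$.

The ends of the arcs of $S_0$ are the \emph{terminals}, and they form the set $T$. The strong components of $G-S_0$ are the \emph{old components}, and $U$ is the set of arcs inside them. A strong component of $G-S$ that meets $T$ is a \emph{terminal component}.

\begin{remark}[Overview of the algorithm]
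By Observation~\ref{obs:imb}, a small directed cut has few arcs of $U$ crossing it in either direction. So $U$ can serve as the digraph of a test in Theorem~\ref{thm:nested}. The difficulty is that a terminal component may also contain long paths outside $U$, and different solutions may use different paths.

For each terminal component we therefore guess a \emph{template}. It contains almost all arcs of the component, and few of its arcs cross the two cuts that enclose the component. Nested cuts then keep almost all arcs outside the templates inactive, while the tests check balance inside the templates.
\end{remark}

\subsection{Two Consequences of Flow-Augmentation}

In both lemmas of this subsection the algorithm receives only a network $D$ and the parameter $q$. The first lemma finds a set that contains the ends of a cut arc and avoids all vertices cut off from both $s$ and $t$.

\begin{lemma}\label{lem:filter}
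Let $Z$ be a cut of size at most $q$. Let $P$ be the set reachable from $s$ in $D-Z$, and let $Q$ be the set of vertices that reach $t$ in $D-Z$. If $e=(u,v)$ is an arc with $u\in P$ and $v\in Q$, then we can guess a set $\Phi$ with $\{u,v\}\subseteq\Phi\subseteq P\cup Q$.
\end{lemma}
\begin{proof}
Proposition~\ref{prop:flow} lets us guess a flow path $\pi_1$ through $e$ on which every arc before $e$ has both ends in $P$. Applied to the reversed network, it lets us guess a path $\pi_2$ through $e$ on which every arc after $e$ has both ends in $Q$.

Consider the non-hard arcs common to both paths. Say that one such arc \emph{beats} another if it comes earlier on $\pi_1$ and later on $\pi_2$. Let $\Phi$ consist of the ends of the unbeaten arcs. Nothing beats $e$, since $P\cap Q=\emptyset$. Any other unbeaten arc is not beaten by $e$, so it comes before $e$ on $\pi_1$ or after $e$ on $\pi_2$. Its ends therefore lie in $P\cup Q$.
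\end{proof}

The second lemma augments for two cuts at once and adds no shortcut between them.

\begin{lemma}\label{lem:two}
Let $Y\subseteq Y'$ be the source sides of two minimal cuts of the same size $\lambda\le q$. Suppose that $d(X)\ge\lambda$ whenever $Y\subseteq X\subseteq Y'$. Then we can guess a set $A$ of hard arcs such that $D+A$ has maximum flow value $\lambda$, and no arc of $A$ has its tail in $Y'$ and its head outside $Y$.
\end{lemma}
\begin{proof}
Apply Proposition~\ref{prop:flow} to the two cuts separately. This gives families $\mathcal M\ni Y$ and $\mathcal M'\ni Y'$ of minimum sets of two augmented networks. The capacity $d$ in $D$ equals $\lambda$ on both families. Call $(M,M')\in\mathcal M\times\mathcal M'$ \emph{linked} if $M\subseteq M'$ and $d(X)\ge\lambda$ whenever $M\subseteq X\subseteq M'$.

Linked pairs are closed under componentwise union. Indeed, let $(M_1,M_1')$ and $(M_2,M_2')$ be linked, and let $M_1\cup M_2\subseteq X\subseteq M_1'\cup M_2'$. We have $d(X\cap M_1')\ge\lambda=d(M_1')$, so submodularity gives $d(X)\ge d(X\cup M_1')$. The same argument for the second pair gives $d(X\cup M_1')\ge d(M_1'\cup M_2')=\lambda$.

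For each vertex $u$, run the following procedure. Start with the least member $M$ of $\mathcal M$, and repeat these steps.
\begin{enumerate}
\item Let $M'$ be the least member of $\mathcal M'$ containing $M\cup\{u\}$.
\item If $(M,M')$ is linked, return it as $(M_u,M'_u)$.
\item Otherwise let $X$ be the least minimizer of $d$ among the sets between $M$ and $M'$. Replace $M$ by the least member of $\mathcal M$ containing $X$.
\end{enumerate}
The procedure \emph{fails} if a required member does not exist. It takes polynomial time, because in the last step $d(X)<\lambda$ and so $M$ grows.

Suppose that $u\in Y'$. We show that $M\subseteq Y$ throughout, which also gives $M'\subseteq Y'$ and rules out failure. This holds initially. In the last step, $X\cup Y$ lies between $Y$ and $Y'$, so $d(X\cup Y)\ge\lambda=d(Y)$. By submodularity $d(X\cap Y)\le d(X)$. The choice of $X$ then gives $X\subseteq Y$, so the new set $M$ is again contained in $Y$.

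Let $A$ contain the arc $(u,t)$ if the procedure fails for $u$, and otherwise all arcs $(u,v)$ with $v\in M_u\setminus\{u\}$. We have shown that no arc of $A$ goes from $Y'$ to the complement of $Y$. In particular, the flow value is at most $\lambda$. Conversely, suppose that $X$ contains $s$, avoids $t$, and is left by no arc of $A$. Then
\[
\bigcup_{u\in X}M_u\;\subseteq\; X\;\subseteq\;\bigcup_{u\in X}M'_u .
\]
The two unions form a linked pair, so $d(X)\ge\lambda$.
\end{proof}

\subsection{Constructing the Templates}

Order the strong components of $G-S$ so that arcs of $G-S$ between them go from later components to earlier ones. A union of an initial run of components is a \emph{prefix}. Only arcs of $S$ leave a prefix.

Fix a terminal component $K$. Let $X^-$ be the prefix that ends just before $K$, and let $X^+=X^-\cup K$. Put $K^\circ=G[K]-S-S_0$. List the strong components of $K^\circ$ as $C_1,\dots,C_m$, this time so that arcs between them go from smaller to larger indices. For $0\le i\le m$, define
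\[
K_i=C_1\cup\dots\cup C_i,\qquad L_i=X^-\cup K_i,\qquad B_i=\delta^+_{K^\circ}(K_i).
\]

\begin{observation}\label{obs:K}
The following hold for all $i$.
\begin{enumerate}
\item We have $|B_i|=\sum_{v\in K_i}\imb_{K^\circ}(v)\le2\kappa$, and at most $4\kappa$ vertices are unbalanced in $K^\circ$.
\item Every arc of $G-S_0$ that leaves $L_i$ is in $S\cup B_i$.
\item Every vertex of $K_i$ is reachable from a terminal in $K^\circ[K_i]$. Every vertex of $K\setminus K_i$ reaches a terminal in $K^\circ[K\setminus K_i]$.
\item Every arc of $K^\circ$ inside $C_i$ belongs to $U$.
\end{enumerate}
\end{observation}
\begin{proof}
The first item holds because $\imb(K^\circ)\le2\kappa$ and no arc of $K^\circ$ enters $K_i$. The second holds because only arcs of $S$ leave $X^-$ or $X^+$. For the third, take a shortest path in $G[K]-S$ from $T$ to the vertex, or from the vertex to $T$. It avoids $S_0$, so it lies in $K^\circ$ and respects the order of the components $C_j$. For the fourth, such an arc lies on a cycle that avoids $S_0$.
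\end{proof}

\begin{lemma}\label{lem:template}
Given $G$, $S_0$ and $\kappa$, we can guess an arc set $W\supseteq U\cup S_0$ such that the sets $\delta_W(X^-)$, $\delta_W(X^+)$ and $E(G[K])\setminus W$ have size bounded in terms of $\kappa$. Moreover, for every candidate $W$ on the list and every vertex $v$, the number of arcs of $W\setminus U$ at $v$ is bounded in terms of $\kappa$.
\end{lemma}
\begin{proof}
We divide $K$ into boundedly many regions, construct a template for each region, and then combine these templates.

\medskip\noindent\textbf{Dividing $K$ into regions.}
For $1\le i<m$, let $\mathcal S_i$ be the family of sets $S'\subseteq S$ such that $S'\cup B_i$ meets every path of $G-S_0$ from $T\cap K_i$ to $T\cap(K\setminus K_i)$. By Observation~\ref{obs:K}(2), we have $S\in\mathcal S_i$.

\begin{claim}
The family $\mathcal S_i$ changes at most $2\kappa\cdot2^\kappa$ times as $i$ increases.
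\end{claim}
\begin{proof}
Let $O=G-S_0-E(K^\circ)$. Then $S'\in\mathcal S_i$ if and only if $O-S'$ has no path from $K_i$ to $K\setminus K_i$. Indeed, such a path extends to a walk between the two terminal sets by Observation~\ref{obs:K}(3). Conversely, a path between the terminal sets that avoids $S'\cup B_i$ has a subpath from $K_i$ to $K\setminus K_i$ with no internal vertex in $K$. That subpath lies in $O-S'$.

Since $S\in\mathcal S_i$, any such path uses an arc $e\in S\setminus S'$. Fix $S'$ and $e$, and consider the indices $i$ for which, in $O-S'$, the tail of $e$ is reachable from $K_i$ and the head of $e$ reaches $K\setminus K_i$. These indices form an interval. The union of the intervals over all $e$ is the set of indices with $S'\notin\mathcal S_i$. The bound follows by summing over $S'$ and $e$.
\end{proof}

Call a vertex of $K$ \emph{special} if it is a terminal or is unbalanced in $K^\circ$. Split $\{1,\dots,m-1\}$ into boundedly many intervals on which both $\mathcal S_i$ and the set of special vertices in $K_i$ are constant. Let $0=i_0<\dots<i_r=m$ consist of $0$, $m$ and the ends of these intervals. The \emph{regions} are the sets $R_j=K_{i_j}\setminus K_{i_{j-1}}$. Each region is either a \emph{segment} $K_{i'}\setminus K_i$, for one of the intervals $[i,i']$, or a single component $C_x$.

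\medskip\noindent\textbf{Covering a segment.}

\begin{claim}\label{cl:stretch}
For a segment $R=K_{i'}\setminus K_i$, we can guess a family of arc-disjoint paths of $G-S_0$, called \emph{stretches}, with at most $3\kappa$ of them through any vertex. At most $3\kappa$ stretches, unknown to the algorithm, are \emph{central}, and the following hold.
\begin{enumerate}
\item Every arc of $K^\circ[R]$ outside $U$ lies on a central stretch.
\item Every other stretch has both ends in $L_i$ or both ends outside $L_{i'}$.
\end{enumerate}
\end{claim}
\begin{proof}
Guess the sets $T\cap K_i$ and $T\cap(K\setminus K_i)$. Form a network $D$ from $G-S_0$ by adding hard arcs from a new source $s$ to the first set, and from the second set to a new sink $t$. Let $S'$ be an inclusion-wise minimal member of $\mathcal S_i$.

For $i\le x\le i'$, the set $S'\cup B_x$ is a cut. It is minimal, by the choice of $S'$ and Observation~\ref{obs:K}(3). The same observation shows that its source side $Y_x$ satisfies $Y_x\cap K=K_x$. If $x<y$, then the arcs of $B_y\setminus B_x$ have their tails outside $Y_x$, so $Y_x\subseteq Y_y$.

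All vertices of $R$ are balanced in $K^\circ$. Hence these cuts have the same size $\lambda\le3\kappa$, and $K^\circ$ has $|B_i|$ arc-disjoint paths from $K_i$ to $K\setminus K_{i'}$. Any set between $Y_i$ and $Y_{i'}$ is left by each of these paths and by each arc of $S'$. So Lemma~\ref{lem:two} applies to $Y_i$ and $Y_{i'}$. Guess the set $A$ and compute a maximum flow of $D+A$, discarding guesses for which its value exceeds $3\kappa$. Every $Y_x$ is a minimum set of $D+A$.

Call an arc of a flow path a \emph{middle arc} if its tail is in $Y_{i'}$ and its head is outside $Y_i$. The middle arcs of a flow path are consecutive, and none of them is hard. The arcs before them lie inside $Y_i$, and the arcs after them lie outside $Y_{i'}$.

For $x\in\{i,i'\}$, let $P_x$ and $Q_x$ be the sets defined in Lemma~\ref{lem:filter} for the cut $S\cup B_x$. Apply that lemma to each arc of $B_i$ and of $B_{i'}$, and take the union of the results. We obtain a set $\Phi\subseteq V(G)$ that contains the ends of these arcs and is contained in $P_i\cup Q_i\cup P_{i'}\cup Q_{i'}$. We claim that
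\begin{equation}\label{eq:phi}
\Phi\cap Y_i\subseteq L_i\qquad\text{and}\qquad(\Phi\setminus Y_{i'})\cap L_{i'}=\emptyset .
\end{equation}
By Observation~\ref{obs:K}(2), we have $P_x\setminus\{s\}\subseteq L_x$ and $Q_x\cap L_x=\emptyset$. Since $S'\subseteq S$, we also have $P_x\subseteq Y_x$ and $Q_x\cap Y_x=\emptyset$. A vertex of $\Phi\cap Y_i$ thus lies in $P_i\cup P_{i'}$, and hence in $L_{i'}$. It is not in $R$, so it lies in $L_i$. A vertex of $\Phi\setminus Y_{i'}$ lies in $Q_i\cup Q_{i'}$, and hence outside $L_i$. It is not in $R$ either, so it lies outside $L_{i'}$. This proves~\eqref{eq:phi}.

Delete the hard arcs from each flow path. From each remaining piece, keep the subpath between its first and last vertices in $\Phi$, provided this subpath has an arc. These are the stretches. A stretch is central if it contains a middle arc, so each flow path has at most one central stretch. Any other stretch lies inside $Y_i$ or outside $Y_{i'}$, and~\eqref{eq:phi} gives the second property.

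For the first property, an arc of $K^\circ[R]$ outside $U$ belongs to some $B_x$ with $i<x<i'$. So it is a middle arc of a flow path. This path has no other arc in $S'\cup B_x$, so its middle arcs begin with an arc of $B_i$ and end with an arc of $B_{i'}$. The ends of those two arcs are in $\Phi$. Hence all middle arcs of the path lie on its central stretch.
\end{proof}

Guess $r$ and which regions are segments. If $R_j$ is a segment, let $W_j$ be the union of $U$ and the stretches of $R_j$. Otherwise let $W_j=U$. In both cases $W_j$ contains every arc of $K^\circ[R_j]$.

The set $\delta_{W_j}(R_j)$ has bounded size. To see this, let $L$ be $L_{i_{j-1}}$ or $L_{i_j}$. At most $3\kappa$ arcs of $G-S_0$ leave $L$, so $\delta_U(L)$ is bounded by Observation~\ref{obs:imb}. A non-central stretch of $R_j$ enters $L$ exactly as often as it leaves $L$, and a central one enters at most once more. So at most $9\kappa$ arcs of these stretches cross $L$.

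\medskip\noindent\textbf{Combining the regions.}
The union of the sets $W_j$ may cross $X^-$ many times, because many stretches of one region may start in another region and then leave $K$. We remove the offending arcs by a rule that does not depend on $S$.

To \emph{trim} a stretch, remove from it, for every $j\in[r]$, its first arc outside $W_j$ and its last arc outside $W_j$, where these exist. This removes at most $2r$ arcs. Let $W$ be the union of $U$, $S_0$ and the trimmed stretches of all segments. An arc belongs to $W$ as long as it survives in at least one stretch.

Each vertex lies on at most $3\kappa r$ stretches, which gives the degree bound. An arc of $E(G[K])\setminus W$ lies in $S$, or lies in some $B_{i_j}$, or was removed from a central stretch. So there are boundedly many such arcs.

It remains to bound $\delta_W(X^-)$ and $\delta_W(X^+)$. The set $U\cup S_0$ contributes boundedly many arcs, by Observation~\ref{obs:imb}. Call a stretch \emph{exceptional} if it is central or contains an arc of
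\[
S\;\cup\;\bigcup_j B_{i_j}\;\cup\;\bigcup_j\delta_{W_j}(R_j).
\]
The stretches of one segment are arc-disjoint, so boundedly many stretches are exceptional. Each of them crosses $X^-$ and $X^+$ at most $2\kappa+1$ times each, since only arcs of $S$ leave these sets.

Let $\pi$ be a non-exceptional stretch of a segment $K_{i'}\setminus K_i$. It never leaves $X^-$ or $X^+$, and it has no arc between two different regions. We show that trimming removes every arc of $\pi$ that crosses $X^-$ or $X^+$. By Claim~\ref{cl:stretch} there are two cases.
\begin{itemize}
\item Both ends of $\pi$ are in $L_i$. Then $\pi$ lies inside $X^+$. Suppose that its arc $e$ enters $X^-$. The part of $\pi$ before $e$ lies in $K$, and hence in a single region $R_j$. So the arcs before $e$ belong to $W_j$. The arc $e$ crosses $R_j$, and $\pi$ is not exceptional, so $e\notin W_j$. Thus $e$ is the first arc of $\pi$ outside $W_j$.
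\item Both ends of $\pi$ are outside $L_{i'}$. Then $\pi$ avoids $X^-$. If its arc $e$ enters $X^+$, then the part after $e$ lies in a single region $R_j$. As before, $e$ is the last arc of $\pi$ outside $W_j$.
\end{itemize}
So among the trimmed stretches, only the exceptional ones cross $X^-$ or $X^+$.
\end{proof}

\subsection{Algorithm for the Compression Problem}

\begin{proof}[Proof of Lemma~\ref{lem:compress}]
Call a strong component \emph{admissible} if it has imbalance at most $c$ and satisfies $\psi$. There are at most $2\kappa$ terminal components. Guess their number, and guess a template for each by Lemma~\ref{lem:template}.

We first check that Proposition~\ref{prop:mc} runs in \FPT{} time on each template $W$, and hence on $U$. An old component splits into cycles and at most $\kappa$ paths. So a vertex of cycle-degree $x$ has degree at most $2x+g(\kappa)$ in $W$, for a computable function $g$. If $W$ contained a subdivision of $K_t$ with $t\ge2\eta(G)+g(\kappa)+3$, then all its branch vertices would have cycle-degree above $\eta(G)$. This contradicts the definition of $\eta$. Hence $\hj(W)$ is bounded in terms of $\kappa$ and $\eta(G)$.

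\medskip\noindent\textbf{The intended labeling.}
In our order of the strong components of $G-S$, the other components form \emph{gaps} before, between and after the terminal components. A gap may be empty.

Let $K$ be a terminal component with template $W$. An arc of $E(G[K])\setminus(W\cup S)$ lies in $K^\circ$ and outside $U$, so it goes from some $C_i$ to a later one. Split $C_1,\dots,C_m$ into boundedly many consecutive groups so that each such arc joins two different groups.

Number all gaps and groups in order with $2,\dots,p-1$. This defines a labeling $\ell_0$ of $V(G)$, and $p$ is bounded in terms of $\kappa$. A \emph{block} is an interval of labels: either the label of one gap, or all labels of one terminal component. For a block $\beta=[a,b]$, put
\[
I_\beta=\{a-1,\dots,b\}\qquad\text{and}\qquad V_\beta(\ell)=\{v\in V(G):a\le\ell(v)\le b\}.
\]
Let $W_\beta$ be the template of the component if $\beta$ is a terminal block, and let $W_\beta=U$ if $\beta$ is a gap block. Guess $p$, the blocks, and the labels of the terminals. Also guess budgets $k_\beta$ with sum at most $k$; their intended values are given in Claim~\ref{cl:complete}.

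\medskip\noindent\textbf{The cut system.}
The lattice requires the vertices of $G$ to have labels in $\{2,\dots,p-1\}$, and the terminals to have their guessed labels. Each $\Gamma_i$ contains a copy of every arc of $G$. If $i\in I_\beta$, then it also contains a reversed copy of every arc of $W_\beta$.

We add one more gadget. A \emph{probe} of the block $\beta=[a,b]$ for a pair $(u,v)$ consists of a new vertex $z$, the arc $(u,z)$ in $\Gamma_b$, and the two implications $z\in X_b\Leftrightarrow v\in X_{a-1}$. Its arc is cut exactly when $\ell(u)\le b$ and $\ell(v)\ge a$. In particular, a \emph{vertex probe}, for a pair $(v,v)$, is cut exactly when $v\in V_\beta(\ell)$. We use the following probes.
\begin{itemize}
\item A terminal block has an \emph{arc probe} for each arc $(u,v)$ of $G$ outside $W_\beta$. It has a vertex probe for each vertex unbalanced in $W_\beta$, and for one vertex of each weak component of $W_\beta$.
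\item A gap block has a vertex probe for one vertex of each inadmissible old component.
\end{itemize}
The colors of an arc of $\Gamma_i$ record its kind and its block, if it has one. For a copy of an arc of $G$, they also record its colors in $G$ and the sets $W_\beta$ that contain it. Extend $\ell_0$ by giving each probe vertex the label $1$ or $p$, as its implications require.

\begin{claim}\label{cl:size}
The size of $Z(\ell_0)$ is at most some $q$ that is bounded in terms of $\kappa$.
\end{claim}
\begin{proof}
At each threshold, $X_i(\ell_0)\cap V(G)$ is a prefix or one of the sets $L_x$. So at most $4\kappa$ arcs of $G$ leave it.

Consider a gap block. Its thresholds correspond to prefixes, so boundedly many reversed arcs of $U$ are cut, by Observation~\ref{obs:imb}. Suppose that an old component meets the gap and contains no arc of $S$. Then it lies in a strong component of $G-S$ without terminals. That component is strongly connected in $G-S_0$, so the two coincide, and the old component is admissible. Hence at most $k$ probes of the block are cut.

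Consider the block of a terminal component $K$ with template $W$. An arc of $W$ that enters $L_x$ either crosses $X^-$ or $X^+$, or lies in $S\cup S_0$. So boundedly many reversed arcs are cut. If the probe of an arc is cut, then the arc lies in $E(G[K])\setminus W$, or it leaves a prefix and lies in $S$.

Finally, the arcs of $W$ incident with $K$ and the arcs of $G[K]-S$ differ in boundedly many elements. Therefore
\begin{equation}\label{eq:sum}
\sum_{v\in K}|\imb_W(v)|\quad\text{is bounded in terms of }\kappa,
\end{equation}
and $K$ meets boundedly many weak components of $W$. So boundedly many vertex probes are cut.
\end{proof}

\noindent\textbf{The tests.}
Given a labeling $\ell$ and a block $\beta$, we make the following definitions.
\begin{itemize}
\item $H_\beta$ consists of $W_\beta[V_\beta(\ell)]$ and the arcs $(u,v)$ of $G[V_\beta(\ell)]$ with $\ell(u)<\ell(v)$.
\item The \emph{exits} of $\beta$ are the arcs of $G$ from $V_\beta(\ell)$ to higher blocks.
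\item The \emph{hidden arcs} of a terminal block are the arcs of $G[V_\beta(\ell)]$ outside $H_\beta$. A gap block has no hidden arcs.
\item An \emph{anchor} is a vertex of $V_\beta(\ell)$ that has a vertex probe of $\beta$, or is an end of an arc of $G$ or a reversed arc of $W_\beta$ that is cut at a threshold in $I_\beta$.
\item $H^*_\beta$ is the union of the weak components of $H_\beta$ that contain an anchor.
\end{itemize}
Let $\gamma$ be a number bounded in terms of $\kappa$, chosen in Claim~\ref{cl:complete}. The test for $\beta$ asks for a set $S_\beta\subseteq E(H^*_\beta)$ with two properties.
\begin{enumerate}
\item[(T1)] The set $S_\beta$, the exits and the hidden arcs together comprise at most $k_\beta$ arcs.
\item[(T2)] In $H^*_\beta-S_\beta$, every weak component has imbalance at most $\gamma$ and every strong component is admissible.
\end{enumerate}

\begin{claim}
For labelings with $|Z(\ell)|\le q$, this condition is a test $(W_\beta,I_\beta,\varphi_\beta)$ with a computable sentence $\varphi_\beta$ of bounded length.
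\end{claim}
\begin{proof}
Let $\beta=[a,b]$. We add the probe vertices to $W_\beta$ as isolated vertices. Copies of the same arc at different thresholds are recognized by their ends and colors. Parallel arcs are always cut together, so we can count each arc once by using only the copies at its lowest threshold in $I_\beta$.

Take an arc of $G$, or a reversed arc of $W_\beta$, that is cut at a threshold in $I_\beta$. Its tail is in $V_\beta(\ell)$ exactly when it is not cut at $a-1$. Its head is in $V_\beta(\ell)$ exactly when it is not cut at $b$. So the anchors and exits are definable.

The probe of an arc outside $W_\beta$ is cut exactly when the arc is hidden or is itself cut at a threshold in $I_\beta$. These two cases exclude each other. So the number of hidden arcs is the difference of two definable numbers, both at most $q$.

To obtain $H^*_\beta$ from $W_\beta$, first delete the arcs that are cut, in either direction, at $a-1$ or $b$. Then add the cut arcs of $G$ outside $W_\beta$ that have both ends in $V_\beta(\ell)$. Finally keep the weak components with anchors. At most $q$ arcs are deleted or added, and all of them are definable. After quantifying over them and over $S_\beta$, we can interpret $H^*_\beta-S_\beta$ together with its $\conn$ atoms.

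Color each vertex with $\imb_{W_\beta}(v)$ if its absolute value is at most $\gamma+q+k$. Correcting for the quantified arcs gives the colors required by Lemma~\ref{lem:define}, which then expresses (T2).
\end{proof}

\begin{claim}\label{cl:sound}
Suppose that $\ell$ belongs to the lattice and passes all tests, with witnesses $S_\beta$. Let $\widehat S$ consist of all exits, all hidden arcs and all sets $S_\beta$. Then $\widehat S$ is a $(c,\psi)$-solution of size at most $k$.
\end{claim}
\begin{proof}
The size bound follows from (T1). Since the exits are deleted, each cycle of $G-\widehat S$ lies within one block $\beta$. If $\beta$ is a terminal block, then the cycle lies in $H_\beta$, because the hidden arcs are deleted. If $\beta$ is a gap block, then the cycle contains no terminal. So it lies in $U$, and again in $H_\beta$. Hence the strong components of $G-\widehat S$, with their arcs, are those of the digraphs $H_\beta-S_\beta$.

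The strong components inside $H^*_\beta$ are admissible by (T2). A weak component of $H_\beta$ without an anchor is a whole weak component of $W_\beta$ with no vertex probe of $\beta$. In a terminal block there is no such component. In a gap block it is an admissible old component.
\end{proof}

\begin{claim}\label{cl:complete}
For suitable budgets and a suitable $\gamma$, some minimal labeling $\ell$ with $|Z(\ell)|\le q$ passes all tests.
\end{claim}
\begin{proof}
Choose a minimal $\ell$ with $Z(\ell)\subseteq Z(\ell_0)$. We first show that $\ell$ agrees with $\ell_0$ on each terminal component $K$. Let $v\in K$ and $j=\ell_0(v)$. By Observation~\ref{obs:K}(3), there is a path from a terminal to $v$ inside $X_j(\ell_0)$. None of its arcs is cut at threshold $j$ by $\ell_0$, so none is cut there by $\ell$. Terminals keep their labels, and therefore $\ell(v)\le j$. Similarly, a path from $v$ to a terminal outside $X_{j-1}(\ell_0)$ shows that $\ell(v)\ge j$.

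Every exit under $\ell$ is cut by $\ell_0$ at a threshold between two blocks. So it leaves a prefix and belongs to $S$.

Every hidden arc under $\ell$ belongs to $S$ as well. Its probe is cut by $\ell$, and hence by $\ell_0$. If the arc were not in $S$, it would lie in $E(G[K])\setminus(W_\beta\cup S)$, where $K$ is the component of its block. Such an arc has a larger label at its head than at its tail under $\ell_0$, and hence also under $\ell$. So it would not be hidden.

Put $S_\beta=S\cap E(H^*_\beta)$. Let $k_\beta$ be the number of arcs of $S$ with tail in $V_\beta(\ell)$. These budgets sum to at most $k$, and (T1) holds. Since $S$ contains all exits and hidden arcs, the argument of Claim~\ref{cl:sound} shows that every cycle of $G-S$ lies in some $H_\beta$. So the strong components of $H^*_\beta-S_\beta$ are strong components of $G-S$, and they are admissible.

It remains to bound the imbalances of the weak components. In a gap block, each weak component of $H_\beta-S_\beta$ is a weak component of an old component from which at most $q+k$ arcs have been deleted. So its imbalance is at most $\kappa+q+k$.

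Now let $\beta$ be the block of a terminal component $K$. A vertex of $V_\beta(\ell)$ that is unbalanced in $W_\beta$ has its probe cut by $\ell$, and hence by $\ell_0$. So it lies in $K$. At the vertices of $V_\beta(\ell)$, the digraphs $H_\beta-S_\beta$ and $W_\beta$ differ in at most $q+k$ arcs. By~\eqref{eq:sum}, the imbalance of $H_\beta-S_\beta$ is bounded in terms of $\kappa$. Take $\gamma$ to be the larger of these two bounds. Then (T2) holds.
\end{proof}

By Claim~\ref{cl:complete}, Theorem~\ref{thm:nested} returns a labeling that passes all tests. Proposition~\ref{prop:mc} finds the witnesses $S_\beta$, and Claim~\ref{cl:sound} turns them into a solution. We made boundedly many guesses, and each call runs in \FPT{} time.
\end{proof}

This completes the proof of Theorem~\ref{thm:general}, and Theorem~\ref{thm:main} is a special case. Since $\eta(G)\le\hj(G)$, the algorithmic part of Theorem~\ref{thm:dichotomy} follows. Its hardness part was proved in Section~\ref{sec:hard}.

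\begin{proof}[Proof of Corollaries~\ref{cor:fas} and~\ref{cor:degree}]
The number $\eta(G)$ is at most the maximum cycle-degree. This in turn is at most the maximum out-degree, and at most the size $\phi$ of a minimum feedback arc set. A feedback arc set is a solution for \ESCAD. So running Theorem~\ref{thm:main} with $k=0,1,\dots$ finds an optimum solution after at most $\phi+1$ rounds. This proves Corollary~\ref{cor:fas}.

For Corollary~\ref{cor:degree}, compute all cycle-degrees by maximum flow. If some vertex lies on more than $k+d$ arc-disjoint cycles, then more than $d$ of them survive any $k$ deletions, and we reject. Otherwise $\eta(G)\le k+d$. Apply Theorem~\ref{thm:general} with $c=0$ and a sentence stating that all out-degrees are at most $d$.
\end{proof}

\section{Conclusions}

\ESCAD{} is \FPT{} unless the input contains a large subdivided clique whose branch vertices lie on many arc-disjoint cycles. This determines its complexity on subgraph-closed classes, up to the effectiveness condition of Theorem~\ref{thm:dichotomy}. It also gives a positive answer for the feedback arc set parameter. Several questions remain.
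\begin{enumerate}
\item Our dependence on $k$ comes from model checking and is very large. Can planar \ESCAD{} be solved in time $2^{k^{O(1)}}\cdot n^{O(1)}$?
\item Tournaments are tractable~\cite{Crowston}, although $\eta$ is unbounded on them. Which classes closed under induced subgraphs are tractable?
\item Does Theorem~\ref{thm:general} extend to finding a solution of minimum weight among those with at most $k$ arcs?
\item The hardness of the vertex-deletion version~\cite{GMM} concerns general digraphs. Is that version \FPT{} on planar digraphs?
\end{enumerate}

\end{document}
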